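\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\renewcommand{\v}{{\boldsymbol{v}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Non-fixation\\ for Biased Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rolla and Tournier showed that Activated Random Walks on $\Z^d$ stay active at every density above an explicit threshold, which for biased jumps is less than $1$ and vanishes with the sleep rate.
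We give a short proof of this theorem, for an arbitrary jump distribution.
A second-moment estimate in a finite box replaces both the construction of the infinite labeled system and the theorem of Amir and Gurel-Gurevich on particle fixation.
\end{abstract}

\section{Introduction}

In the Activated Random Walk (ARW) model, each particle on $\Z^d$ is either active or passive.
An active particle jumps at rate $1$, with increments of law $p(\cdot)$, and while it has its site to itself it turns passive at rate $\lambda\in(0,\infty)$.
A passive particle rests until another one lands on it, which makes it active again.
The system starts from i.i.d.\ numbers $\eta_0(x)$ of active particles, with mean $\mu$, and it \emph{fixates} if the state of each site is eventually constant.
The basic problem is to decide for which $\lambda$ and $\mu$ this happens.

Rolla and Sidoravicius~\cite{RS} proved that fixation is governed by a discrete site-wise representation, and used it to obtain fixation at low density in dimension $1$.
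Shellef~\cite{Shellef} and Amir and Gurel-Gurevich~\cite{AGG} ruled out fixation for $\mu>1$.

For biased jumps, Taggi~\cite{Taggi16} found activity at densities below $1$, with an explicit threshold in dimension $1$ and a weaker one in higher dimensions.
Rolla and Tournier~\cite{RT} then showed that the one-dimensional threshold is valid in every dimension.
Other bounds, which hold for transient walks, have since been obtained by weak stabilization, see~\cite{ST,Taggi19,KM}.

The purpose of this note is to give a short proof of the theorem of~\cite{RT}, which we now state.
Let $o$ be the origin, and assume only that $p(o)<1$.
Let $(X_k)_{k\ge0}$ be a random walk from $o$ with increments of law $p$.
For $\v\in\R^d\setminus\{0\}$, put
\[
\ell_\v=\#\{k\ge0: X_k\cdot\v\le0\},
\qquad
F_\v(\lambda)=\E\big[(1+\lambda)^{-\ell_\v}\big],
\]
where $(1+\lambda)^{-\infty}=0$.
When $X_k\cdot\v\to+\infty$ a.s., this number is positive and tends to $1$ as $\lambda\to0$.

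\begin{theorem}[Rolla and Tournier]\label{thm:main}
Suppose that the initial condition is i.i.d.\ with mean $\mu$, and that $\mu>1-F_\v(\lambda)$ for some $\v$.
Then the ARW on $\Z^d$ with sleep rate $\lambda$ has probability zero of fixating.
\end{theorem}

As in~\cite{RT}, the proof has two parts.
The first is a \emph{strategy}, that is, a rule for moving active particles one at a time, which leaves few particles in the box $V_n=\{-n,\dots,n\}^d$.
This part is easy, and we take it from~\cite{Taggi16,RT}.
The second is the following criterion.

\begin{proposition}\label{pro:criterion}
For each $n$, consider a strategy in $V_n$, and let $R_n$ be the number of particles in $V_n$ when it stops.
If
\[
\liminf_n\frac{\E R_n}{|V_n|}<\mu,
\]
then the probability of fixation is zero.
\end{proposition}

For strategies that go on until $V_n$ has no active particle, this is Proposition~3 of~\cite{RT}, and it is where the difficulty of the theorem lies.
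To prove it, Rolla and Tournier construct the infinite system with labeled particles, bounding the spread of influence by a branching process.
They compare this system with the finite one through a two-color coupling, deduce that some particles never settle, and conclude with the theorem of~\cite{AGG} that site fixation implies particle fixation.
The later account in~\cite[\S\S10--11]{Rolla} takes the same route, and we know of no shorter one in the literature.

Our contribution is a direct proof of the criterion, which needs none of these steps.
For each fixed $k$, almost all the particles that leave a large box jump at least $k$ times.
The sites from which they make their $k$-th jump are among the positions of a family of independent walks, and independent walks do not pile up.
These sites therefore cover a fraction of the box that is bounded below uniformly in $k$.
Summing over $k$ shows that a given site is used infinitely often with positive probability.

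Giving each particle its own walk in advance, and exploiting independence to spread the particles over many sites, is an idea of~\cite{AGG}.
Letting a walk continue after its particle has stopped goes back to the ghosts of~\cite{LBG}, used for the ARW in~\cite{Shellef,Taggi16}.
The argument of~\cite{AGG} has to approximate the event that a particle never settles by local events.
Here we need no information on \emph{which} particles keep moving, because the second moment is bounded by counting all the walks.

Section~\ref{sec:notation} defines strategies and recalls the only result we use without proof, the equivalence from~\cite{RS} between fixation and finiteness of the number of topplings.
Theorem~\ref{thm:main} is deduced from Proposition~\ref{pro:criterion} in Section~\ref{sec:biased}, and the proposition is proved in Section~\ref{sec:criterion}.
Section~\ref{sec:comments} contains a few by-products.

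\section{Notation, instructions and strategies}
\label{sec:notation}

We write $\N=\{1,2,\dots\}$ and $a\wedge b=\min(a,b)$.
We take $\mu<\infty$, the assumption under which the process is constructed in~\cite{RS}. Infinite mean is covered in Section~\ref{sec:comments}.

\subsection{Site-wise representation}

An \emph{instruction} is a vector $y\in\Z^d$ or the sleep symbol $\varrho$.
Random instructions have the law
\[
q(y)=\frac{p(y)}{1+\lambda},\qquad q(\varrho)=\frac{\lambda}{1+\lambda}.
\]
An active particle that performs $y$ jumps by $y$, and activates any passive particle it lands on.
One that performs $\varrho$ becomes passive if it is alone, and otherwise nothing happens.

Place at each site an infinite stack of instructions, all independent with law $q$ and independent of $\eta_0$.
A \emph{legal toppling} of a site holding an active particle makes one such particle perform the first unused instruction of the stack.
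Let $m(z)\in\{0,1,\dots,\infty\}$ be the supremum, over all finite sequences of legal topplings starting from $\eta_0$, of the number of topplings at $z$.
Its law does not depend on $z$.

\begin{lemma}[{\cite[Lemmas~1 and~4]{RS}}]\label{lem:RS}
If $\PP(m(o)=\infty)>0$, then the probability of fixation is zero.
\end{lemma}

In~\cite{RS}, the support of $p$ is assumed to generate $\Z^d$.
In general it generates a subgroup isomorphic to $\Z^{d'}$ for some $d'\ge1$, particles in different cosets never meet, and one applies the result to this subgroup.

\subsection{Strategies in a finite set}

Let $V\subseteq\Z^d$ be finite.
Label the particles starting in $V$ by the pairs $(x,i)$ with $x\in V$ and $1\le i\le\eta_0(x)$, and disregard all other particles.
To \emph{move} an active particle is to make it perform one instruction.
A \emph{strategy in $V$} is a rule which, given $\eta_0|_V$ and the instructions performed so far, either stops or selects an active particle located in $V$ for the next move.
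Let $h(z)$ be the total number of moves made at $z$.

There are two natural ways to supply the instructions.
The selected particle can take the first unused entry of the stack at its current site.
It can also take the first unused entry of a list of its own, where we attach to every $(x,i)\in V\times\N$ an infinite list of instructions, again all independent with law $q$ and independent of $\eta_0$.
In either case, given $\eta_0$, a possible history $\iota_1,\dots,\iota_t$ of the first $t$ moves prescribes the values of $t$ distinct entries.
It thus has probability $q(\iota_1)\cdots q(\iota_t)$, and conditioning on it leaves the unused entries i.i.d.
In particular, the run of the strategy has the same law under both supplies.

With the stacks, every move is a legal toppling, so $h(z)\le m(z)$.
Under either supply we therefore have
\begin{equation}\label{eq:compare}
\E[h(z)\wedge N]\le\E[m(o)\wedge N]\qquad\text{for all }z\in V,\ N\in\N.
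\end{equation}

From now on we use the lists.
Let $(X^{x,i}_k)_{k\ge0}$ be the path from $x$ whose increments are the successive jump instructions in the list of $(x,i)$.
These paths are independent random walks with increments of law $p$.
Particle $(x,i)$ follows $X^{x,i}$, and the strategy only decides how far along it gets.
Since $p(o)<1$, each of these walks a.s.\ leaves $V$, so every strategy a.s.\ stops after finitely many moves.

\section{Non-fixation for biased walks}
\label{sec:biased}

Here we prove Theorem~\ref{thm:main}, taking Proposition~\ref{pro:criterion} for granted.
It is enough to exhibit a strategy in $V_n$ with
\begin{equation}\label{eq:remaining}
\E R_n\le\big(1-F_\v(\lambda)\big)\,|V_n|.
\end{equation}
We use the leveling and rolling procedure of~\cite[\S3]{RT}.

List the sites of $V_n$ as $x_1,\dots,x_r$ in non-decreasing order of $x\cdot\v$.
Let $A_j=\{x_{j+1},\dots,x_r\}$, so that $A_0=V_n$ and $A_r=\emptyset$.
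To \emph{park} a particle in $A_j$ means to keep moving it until it is alone at a site of $A_j$, or outside $V_n$, or passive.
The particle cannot become passive in $A_j$, since it is moved there only when it has company.

\medskip\noindent\textbf{The strategy.}
In Step~$0$, park all the particles in $A_0$, one after another.
In Step~$j$, for $j=1,\dots,r$, park in $A_j$ the particle at $x_j$, if there is one.
Say that Step~$j$ \emph{fails} if this particle ends up passive.

After Step~$j$, each site of $A_j$ holds at most one particle, and that particle is active.
For $j=0$, this is because no particle becomes passive and none is parked on top of another.
If it holds after Step~$j-1$, then Step~$j$ is well defined and displaces at most one particle, which can end in $A_j$ only alone and active.
So it holds after Step~$j$.

The particle moved in Step~$j$ ends in $V_n\setminus A_j$ exactly when the step fails.
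By induction, the number of particles in $V_n\setminus A_j$ after Step~$j$ is the number of failures so far.
Taking $j=r$, we see that $R_n$ is the total number of failures.

\medskip\noindent\textbf{Probability of failure.}
Condition on the history before Step~$j$, and suppose that $x_j$ is occupied.
The unused part of the list of its particle describes a random walk from $x_j$, with some sleep instructions between the jumps.
Given the walk, each jump is immediately preceded by a sleep instruction with probability $\frac{\lambda}{1+\lambda}$, independently.
Hence, with probability $F_\v(\lambda)$, no sleep instruction occurs while the walk is in the half-space $\{z:(z-x_j)\cdot\v\le0\}$.
This half-space contains $V_n\setminus A_j$, so on that event the step does not fail.
Each of the $r=|V_n|$ steps thus fails with probability at most $1-F_\v(\lambda)$, which gives~\eqref{eq:remaining}.
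\qed

\section{The criterion for non-fixation}
\label{sec:criterion}

We now prove Proposition~\ref{pro:criterion}.
Since $\E[\eta_0(o)\wedge K]\uparrow\mu$ as $K\to\infty$, we can fix $K\in\N$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\E R_n\le\big(\E[\eta_0(o)\wedge K]-2\varepsilon\big)\,|V_n|
\end{equation}
for infinitely many $n$. Only these $n$ are considered below.
Call a particle $(x,i)$ \emph{marked} if $i\le K$.
For $k\in\N$ and $z\in V_n$, let
\[
Z_k(z)=\#\{\text{marked particles that make a $k$-th jump, and make it from $z$}\}.
\]

\medskip\noindent\textbf{First moment.}
The sum $\sum_{z\in V_n}Z_k(z)$ counts the marked particles that jump at least $k$ times.
Any other marked particle either is one of the $R_n$ that remain in $V_n$, or has a walk that leaves $V_n$ within $k$ steps.
For every $L\le n$, the expected number of the latter is at most
\[
K\,|V_n\setminus V_{n-L}|+K\,|V_n|\;\PP\Big(\max_{t\le k}\|X_t\|_\infty>L\Big).
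\]
Taking $L=\lfloor\sqrt n\rfloor$ shows that it is $o(|V_n|)$ for fixed $k$.
The expected number of marked particles is $\E[\eta_0(o)\wedge K]\,|V_n|$, so~\eqref{eq:gap} gives, for each $k$ and all large enough $n$,
\begin{equation}\label{eq:first}
\sum_{z\in V_n}\E Z_k(z)\ge\varepsilon\,|V_n|.
\end{equation}

\medskip\noindent\textbf{Second moment.}
If particle $(x,i)$ makes a $k$-th jump, it does so from $X^{x,i}_{k-1}$.
Hence
\[
Z_k(z)\le\sum_{x\in V_n}\sum_{i=1}^K\I\{X^{x,i}_{k-1}=z\}.
\]
The right-hand side is a sum of independent indicators, with mean $K\sum_{x\in V_n}\PP(X_{k-1}=z-x)\le K$.
Its variance is at most its mean, and so
\begin{equation}\label{eq:second}
\E\big[Z_k(z)^2\big]\le K+K^2.
\end{equation}

\medskip\noindent\textbf{Summing over $k$.}
Fix $N\in\N$, and take $n$ so large that~\eqref{eq:first} holds for $k=1,\dots,N$.
For these $k$, the Cauchy--Schwarz inequality together with~\eqref{eq:first} and~\eqref{eq:second} yields
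\[
\sum_{z\in V_n}\PP\big(Z_k(z)>0\big)
\ge\frac{\big(\sum_{z\in V_n}\E Z_k(z)\big)^2}{\sum_{z\in V_n}\E[Z_k(z)^2]}
\ge c\,|V_n|,
\qquad\text{where }c=\frac{\varepsilon^2}{K+K^2}.
\]
Different values of $k$ refer to different moves, so $\sum_{k=1}^N\I\{Z_k(z)>0\}\le h(z)\wedge N$.
Taking expectations, summing over $z$ and using~\eqref{eq:compare}, we get
\[
cN\,|V_n|\le\sum_{z\in V_n}\E[h(z)\wedge N]\le|V_n|\;\E[m(o)\wedge N].
\]
As $N$ is arbitrary, bounded convergence gives
\[
\PP\big(m(o)=\infty\big)=\lim_{N\to\infty}\frac{\E[m(o)\wedge N]}{N}\ge c>0,
\]
and Lemma~\ref{lem:RS} completes the proof.
\qed

\section{Comments on extensions}
\label{sec:comments}

We end with three remarks.

Finiteness of $\mu$ enters only through Lemma~\ref{lem:RS}.
If $\mu=\infty$, the continuous-time process need not exist, but Sections~\ref{sec:biased} and~\ref{sec:criterion} give $\PP(m(o)=\infty)>0$ with no change.
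By ergodicity, a.s.\ $m(z)=\infty$ for some $z$, which is the site-wise meaning of non-fixation.

Independence of the initial condition is not used in Sections~\ref{sec:biased} and~\ref{sec:criterion} either.
When the support of $p$ generates $\Z^d$, Lemma~\ref{lem:RS} is stated in~\cite{RS} for every translation-ergodic active initial condition of finite mean.
Theorem~\ref{thm:main} and Proposition~\ref{pro:criterion} thus hold in that generality, with no appeal to the universality theorem of~\cite{RSZ}.

Finally, Proposition~\ref{pro:criterion} gives the site-wise form of the conservation of mass proved in~\cite{AGG}.
Suppose that the system fixates, so that $m$ is a.s.\ finite.
Using the stacks, topple in $V$ until no active particle is left there.
By~\cite[Lemmas~1--3]{RS}, the numbers $m_V(z)$ of topplings do not depend on the order, and they increase with $V$ to $m(z)$.
A site of $V$ ends occupied exactly when it has been toppled and its last used instruction is $\varrho$.
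Let $\rho$ be the probability that $m(o)\ge1$ and the $m(o)$-th instruction at $o$ is $\varrho$.
For $z\in V_{n-L}$, we have $\PP(m_{V_n}(z)\ne m(z))\le\PP(m_{V_L}(o)\ne m(o))$, which vanishes as $L\to\infty$.
Hence $\E R_n/|V_n|\to\rho$.
This limit is clearly at most $\mu$, and by Proposition~\ref{pro:criterion} it is at least $\mu$, so $\rho=\mu$.
Rolla~\cite[\S10]{Rolla} asks for a proof of mass conservation without the particle-wise construction.
The one above labels particles within a finite box, but makes no use of the infinite labeled process.

\end{document}
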